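\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\aaq}{\mathop{\mathtt{aa}}}
\newcommand{\CAA}{C(\mathtt{aa})}
\newcommand{\LA}{\mathcal{L}(\mathtt{aa})}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{The Strength of Club Determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kennedy, Magidor and V\"a\"an\"anen derived Club Determinacy, and with it their main results on the inner model $\CAA$, from a proper class of Woodin cardinals or from PFA. We show that Club Determinacy is equivalent to the existence of a certain small mouse. One cardinal $\kappa$ which is $(\kappa+\omega)$-strong in some inner model suffices to produce this mouse. It follows that Club Determinacy by itself makes the theory of $\CAA$ forcing absolute. It also implies that $\CAA$ has an inner model with a proper class of cardinals $\kappa$ which are $(\kappa+n)$-strong for every $n<\omega$, but no inner model with a $(\kappa+\omega)$-strong cardinal.
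\end{abstract}

\section{Introduction}

The inner model $\CAA$ of Kennedy, Magidor and V\"a\"an\"anen \cite{KMV} is built like G\"odel's $L$, with stationary logic in place of first order logic. In ZFC alone little can be said about it. It becomes a canonical object under \emph{Club Determinacy}, the principle that a definable family of countable subsets of a level of $\CAA$ always contains or avoids a club. The main theorem of \cite{KMV} derives this principle from a proper class of Woodin cardinals, and also from PFA. The principle implies that the uncountable regular cardinals of $V$ are measurable in $\CAA$ and that $\CAA$ satisfies CH. Using the Woodin cardinals again, the authors show that set forcing does not change the theory of $\CAA$. They ask for the consistency strength of Club Determinacy, and they ask which inner models for large cardinals exist inside $\CAA$ \cite[\S7]{KMV}.

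Goldberg and Steel \cite{GS} have since proved, assuming large cardinals, that $\CAA$ satisfies GCH, the Ultrapower Axiom and $V=\mathrm{HOD}$. Under such assumptions $\CAA$ is also known to have no inner model with a Woodin cardinal (see \cite{MV}). The mice of a variant $C(\mathtt{aa}^+)$ are the subject of a manuscript of Goldberg, Magidor, Schindler and Steel, cited in \cite{MV}, which we have not been able to consult. We know of no earlier derivation of Club Determinacy from a hypothesis below a Woodin cardinal.

Here we find the optimal hypothesis. Recall that $\kappa$ is \emph{$(\kappa+\gamma)$-strong} if there is an elementary $j:V\to M$ with critical point $\kappa$ and $V_{\kappa+\gamma}\subseteq M$. An \emph{$\omega$-strong mouse} is, roughly, an iterable model with an external $(\kappa+\omega)$-strong extender from which no new bounded subset of $V_{\kappa+\omega}$ can be defined (Definition~\ref{mouse}). We prove (Theorems~\ref{upper} and \ref{lower}):
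\begin{center}
\emph{Club Determinacy holds if and only if there is an $\omega$-strong mouse.}
\end{center}
So a single $(\kappa+\omega)$-strong cardinal, in $V$ or in an inner model, can replace the proper class of Woodin cardinals in the results of \cite{KMV} just quoted. Forcing absoluteness needs no hypothesis beyond Club Determinacy. We also determine how much strongness occurs in inner models of $\CAA$: every finite level $\kappa+n$ does, and the level $\kappa+\omega$ does not.

The proof has two main tools. The first is an iteration of the mouse to a class model $W$ in which each measurable cardinal carries a record of how it was produced. The second is an Ehrenfeucht--Fra\"\i ss\'e game for comparing elementary embeddings. We show that the embedding of a countable hull into $W$ cannot be told apart, in any finite number of moves, from an embedding which is definable in $W$. This eliminates the quantifier $\aaq$. The threshold $\kappa+\omega$ appears because a game of length $m$ sees only information about an extender that is coded in $V_{\kappa+m+2}$.

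Several ingredients have a history. Iterating a mouse so as to capture a class of ordinals was used by Welch \cite{We} for the H\"artig quantifier, and by Friedman, Gitman and M\"uller \cite{FGM} for the stable core. Our rule for choosing extenders adapts Mitchell's way of producing Radin clubs by iteration \cite{Mi}. Finite types of generators, and the threshold $\kappa^{+\omega}$, are familiar from work of Gitik \cite{Gi} and of Gitik and Mitchell \cite{GM} on singular cardinals. The least counterexample argument of Lemma~\ref{trace} is modelled on the treatment of ultrafilters by Goldberg and Steel. No result of \cite{GS} is used.

\medskip
\noindent{\bf Notation:} A \emph{model} is a transitive model of ZFC, and all embeddings are elementary. Cofinalities are computed in $V$ unless a model is named. We write $j[x]$ for $\{j(y):y\in x\}$, and $H(\lambda)$ for the sets of hereditary size less than $\lambda$. The letter $\chi$ denotes a sufficiently large regular cardinal.

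\section{Basic concepts}

In stationary logic $\LA$ the formula $\aaq s\,\varphi(s)$ says that $\varphi(s)$ holds for club many countable subsets $s$ of the domain. A structure is \emph{club determined} if it satisfies
$$\aaq s\,\varphi(s,\vec t,\vec a)\vee\aaq s\,\neg\varphi(s,\vec t,\vec a)$$
for all $\varphi\in\LA$, all elements $\vec a$ and all countable subsets $\vec t$. The model $\CAA$ is the union of the levels $J'_\alpha$ of Jensen's hierarchy relative to a predicate $\Tr$, which records the $\LA$-theory, with parameters, of each structure $(J'_\alpha,\in,\Tr\rest\alpha)$. It satisfies ZFC and contains every $\LA$-definable subset of these structures \cite[\S3]{KMV}. \emph{Club Determinacy} says that all of them are club determined.

An embedding $j:P\to Q$ is \emph{generated by} $D\subseteq Q$ if every element of $Q$ is $j(f)(a)$ for some $f\in P$ and some finite sequence $a$ from $D$. For a limit ordinal $\nu$, it is \emph{$\nu$-based} if it is generated by $j(V_\nu^P)$. Such an embedding is the ultrapower map given by its restriction to $V^P_{\nu+1}$, and we use the word \emph{extender} for both. It can be applied to any model $P'$ with the same $V_{\nu+1}$, giving $\Ult(P',j)$. It is \emph{internal} if the restriction belongs to $P$. An \emph{extender on $\kappa$} is a $\kappa$-based extender with critical point $\kappa$.

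For internal extenders $x$ and $y$, the \emph{product} $xy$ is $x$ followed by $x(y)$, that is, $x(y)\circ x$. This product is associative. An iteration in which each extender is based on the current image of $\nu$ has a $\nu$-based iteration map. We use the standard fact that a linear iteration of an inner model by internal extenders has only well-founded models, whether or not the iteration belongs to the inner model.

\begin{definition}
An extender $F$ on $\kappa$ is \emph{full} if every function from $\kappa$ into $\Ult(V,F)$ is a union of countably many functions belonging to $\Ult(V,F)$. It is \emph{small} if it belongs to $H(\beth_\omega(\kappa))$.
\end{definition}

If $F$ and $G$ are full extenders on $\kappa$, then so is $FG$: apply the fullness of $F$, and then that of $F(G)$ in $\Ult(V,F)$.

\begin{definition}
Let $j:P\to Q$ and $j':P\to Q'$, and let $a$, $a'$ be tuples from $Q$, $Q'$. We write $(j,a)\equiv_0(j',a')$ if
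$$Q\models\varphi(a,j(p))\iff Q'\models\varphi(a',j'(p))$$
for all first order $\varphi$ and all $p\in P$. We write $(j,a)\equiv_{k+1}(j',a')$ if for every $b\in Q$ there is $b'\in Q'$ with $(j,a,b)\equiv_k(j',a',b')$, and conversely. Empty tuples are omitted.
\end{definition}

These are equivalence relations, given by a game with $k$ rounds. Elements defined in the same way from the two tuples and from images of elements of $P$ may be added to the tuples freely.

\begin{lemma}\label{games}
Let $j:P\to Q$ and $j':P\to Q'$.
\begin{enumerate}
\item If $\sigma\equiv_k\sigma'$ have domain $Q$ and $a\in Q$, then $(\sigma\circ j,\sigma(a))\equiv_k(\sigma'\circ j,\sigma'(a))$.
\item If $(j,x,a)\equiv_k(j',x',a')$, where $x$ is an internal extender of $Q$ and $a\in\Ult(Q,x)$, then $(x\circ j,a)\equiv_k(x'\circ j',a')$.
\item If $(j,a)\equiv_k(j',a')$, $y$ is an internal extender of $P$, $\sigma\equiv_kj(y)$ and $\sigma'\equiv_kj'(y)$, then $(\sigma\circ j,\sigma(a))\equiv_k(\sigma'\circ j',\sigma'(a'))$.
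\item Suppose $j$ and $j'$ are $\nu$-based, $a\in j(V_\nu)$ and $a'\in j'(V_\nu)$. Then $(j,a)\equiv_k(j',a')$ if and only if the second player wins the game in which moves come from $j(V_\nu)$ and $j'(V_\nu)$, and the two final tuples must induce the same ultrafilter on $V_\nu^P$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the same strategy works. In (2), $\Ult(Q,x)$ and its embedding are definable in $Q$ from $x$, so a move in the ultrapower can be treated as a move in $Q$. Clause (3) follows from (1) and (2). For (4), answer a move $j(f)(b)$ by $j'(f)(b')$, where $b'$ is the answer to $b$, and use \L o\'s's Theorem.
\end{proof}

By (4), the relation $\equiv_k$ between $\nu$-based extenders depends only on their restrictions to $V_{\nu+1}$. Between internal extenders it is first order, and so is preserved by embeddings. By (3), it is a congruence for the product.

\begin{lemma}\label{seed}
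Let $d^\zeta$ be the map of the $\zeta$-th iterated ultrapower of $P$ by a normal measure $d\in P$. Then $d^{\omega_1}\equiv_kd^{\omega^\omega}$ for every $k$.
\end{lemma}

\begin{proof}
The critical points are order indiscernibles which generate the iterate. It therefore suffices to win the $k$-round game on the two ordinals in which each move is a finite set. Following Ehrenfeucht \cite{Eh}, we show that the second player wins on any two nonzero multiples of $\omega^k$. A finite set cuts a multiple of $\omega^{k+1}$ into a final interval and bounded intervals of types $\omega^k\beta+\rho$ with $\rho<\omega^k$. Answer with the finite set whose bounded intervals have types $\omega^k\min(\beta,1)+\rho$. Then play on each interval separately, using the induction hypothesis.
\end{proof}

\section{$\omega$-strong mice}

\begin{definition}\label{mouse}
A \emph{premouse} is a triple $(M,\kappa,E)$, where $M$ is a set model and, putting $N=V^M_{\kappa+\omega}$:
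\begin{enumerate}
\item There is an embedding $j:M\to M^+$ with critical point $\kappa$, generated by $N$, such that $V^{M^+}_{\kappa+\omega}=N$ and $E=\{(a,A)\in N\times V^M_{\kappa+1}:a\in j(A)\}$.
\item For each $n$, every subset of $V^M_{\kappa+n}$ which is definable with parameters over $(N,\in,E)$ belongs to $M$.
\end{enumerate}
We call $E$ the \emph{top extender} and write $E$ also for $j$. The premouse is \emph{coherent} if $M=V^{M^+}_{j(\kappa)}$. It is an \emph{$\omega$-strong mouse}, or just a \emph{mouse}, if all its iterates by $E$ and the images of $E$ are well-founded.
\end{definition}

Here the image of $E$ under $\sigma:M\to M'$ is $\sigma(E)=\bigcup_n\sigma(E\cap V_{\kappa+n})$. The next lemma justifies the iteration.

\begin{lemma}\label{elem}
Any $\sigma:M\to M'$ restricts to an elementary embedding of $(N,\in,E)$ into $(\sigma(N),\in,\sigma(E))$. If the ultrapower by $\sigma(E)$ is well-founded, then $(M',\sigma(\kappa),\sigma(E))$ is a premouse.
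\end{lemma}

\begin{proof}
Let $S_{\varphi,n}\in M$ be the set of tuples from $V_{\kappa+n}$ satisfying $\varphi$ in $(N,\in,E)$. We show by induction that $\varphi$ defines $\bigcup_n\sigma(S_{\varphi,n})$ in the second structure. For the quantifier step, consider the function on $S_{\exists y\varphi,n}$ giving the least $q$ such that there is a witness in $V_{\kappa+q}$. It belongs to $M$. Hence so does the decomposition of $S_{\exists y\varphi,n}$ according to the value of $q$, and $\sigma$ preserves this decomposition. The last assertion follows.
\end{proof}

\begin{lemma}\label{commute}
Let $F$ be a full extender on $\kappa$ in $P$, or the top extender of a premouse $P$. Suppose $\sigma:P\to P'$ is generated by $D\subseteq\sigma(V_\kappa)$. Then the copy map
$$\sigma^*:\Ult(P,F)\to\Ult(P',\sigma(F))$$
agrees with $\sigma$ on $V_{\kappa+1}$ and is generated by $D$. Thus $\sigma^*$ is the extender $\sigma$ applied to $\Ult(P,F)$.
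\end{lemma}

\begin{proof}
If $F$ is internal, then $\sigma^*$ is the restriction of $\sigma$. An element of its target is $\sigma(f)(a)$ with $a\in D^{<\omega}$ and $f:V_\kappa\to\Ult(P,F)$. By fullness it is $\sigma(f_n)(a)$ for some $f_n\in\Ult(P,F)$.

If $F$ is the top extender, then $\sigma^*$ agrees with $\sigma$ on $N$. An element of its target has the form $\sigma(F)(\sigma(g)(a))(\sigma(h)(a))$, where $a\in D^{<\omega}$ and, without loss of generality, $h\in N$. The function $f$ on $V_\kappa$ given by $f(v)=F(g)(v)(h(v))$ belongs to $\Ult(P,F)$, and the element is $\sigma^*(f)(a)$.
\end{proof}

In the internal case the argument also shows that a $\kappa$-based extender produces the same ordinals whether it is applied to $P$ or to $\Ult(P,F)$. So if one of these ultrapowers is well-founded, both are.

Call $E$ \emph{countably complete} if every countable $X\prec(N,\in,E)$ has a map $h:X\to V_\kappa^M$ which respects pairs and satisfies $h(a)\in A$ whenever $(a,A)\in E\cap X$. A premouse with a countably complete top extender is a mouse, by the usual argument: countable iterates of countable hulls can be embedded back into it.

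\begin{lemma}\label{iterable}
\begin{enumerate}
\item If some inner model has a $(\kappa+\omega)$-strong cardinal $\kappa$, then there is a mouse in that model, and it is a mouse in $V$.
\item For every mouse $M$ there is a countable coherent mouse whose reals all belong to $M$.
\item Consider a linear iteration of a coherent mouse in which each step uses the top extender, or an internal extender on a cardinal not above the top critical point. All its models are well-founded.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the inner model, derive $E$ from a $(\kappa+\omega)$-strong embedding $j$, and let $M=j(V_\kappa)$. There $E$ is countably complete. The iterates of a premouse are absolute.

(2) Collapse a countable elementary substructure of $(M,\in,E)$. This gives a mouse, since its iterates embed into those of $M$. Then replace its model by $V_{j(\kappa)}$ of its ultrapower. By Lemma~\ref{commute}, the $\tau$-th iterate of the new premouse is a rank initial segment of the $(\tau+1)$-st iterate of the old one.

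(3) Let $M^\tau$ be the iterates by the top extender. By coherence each is a rank initial segment of the later ones, so their union $Q_0$ is an inner model. Given an iteration $\la P_\xi\ra$ as in the statement, we build a linear iteration $\la Q_\xi,e_{\eta\xi}\ra$ of $Q_0$ by internal extenders. Put $R^\tau_\xi=e_{0\xi}(M^\tau)$. We maintain that $\la R_\xi^\tau:\tau\ge\xi\ra$ is the top iteration of $R^\xi_\xi$, that its maps commute with the $e_{\eta\xi}$, and that $P_\xi$ embeds into $R_\xi^\xi$, all embeddings commuting.

If step $\xi$ uses the top extender, let $Q_{\xi+1}=Q_\xi$ and copy $P_{\xi+1}$ into $R_\xi^{\xi+1}$. If it uses an internal extender, apply the image of that extender to $Q_\xi$. By Lemma~\ref{commute} and induction on $\tau$, the map $e_{\xi,\xi+1}\rest R^\tau_\xi$ is the copy of $e_{\xi,\xi+1}\rest R^\xi_\xi$. So the conditions persist, and $P_{\xi+1}$ embeds into $R^\xi_{\xi+1}$ and hence into $R^{\xi+1}_{\xi+1}$. At limits take direct limits, which commute with top iterations. The $Q_\xi$ are well-founded, so the $P_\xi$ are too.
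\end{proof}

\begin{lemma}\label{cofinal}
Let $F$ be a full extender on $\kappa$ in $P$, or the top extender of a coherent premouse $P$. Suppose that every regular cardinal of $P$ above $\kappa$ has cofinality $\omega$. Then the same holds for $\Ult(P,F)$.
\end{lemma}

\begin{proof}
Let $\lambda>\kappa$ be regular in $\Ult(P,F)$. If $F$ is internal, fullness implies that $\cf^P(\lambda)$ is $\omega$ or above $\kappa$. Suppose $F$ is the top extender. If $\lambda<F(\kappa)$, then $\lambda$ is regular in $P$. Otherwise $\lambda$ is in the range of the factor map from the ultrapower by one of the measures of $F$, and this measure belongs to $P$. The factor map is continuous at the preimage of $\lambda$, because $|N|<\lambda$ in $\Ult(P,F)$. That preimage is a regular cardinal above $\kappa$ of an inner model of $P$ which is closed under $\kappa$-sequences in $P$. So its cofinality in $P$ is above $\kappa$.
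\end{proof}

The next lemma says that a mouse contains good imitations of its top extender.

\begin{lemma}\label{sub}
Let $(M,\kappa,E)$ be a premouse.
\begin{enumerate}
\item Let $n\ge1$ and $x\in V^M_{\kappa+n+1}$. In $M$ there is a full extender $F$ on $\kappa$ of hereditary size $\beth_n(\kappa)$ for which there is $h:\Ult(M,F)\to\Ult(M,E)$ with $h\circ F=E$, whose range includes $V^M_{\kappa+n}\cup\{x\}$.
\item For each $m$ there is a small full extender $G\in M$ with $(G,\kappa)\equiv_m(E,\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Sizes and sequences are taken in $M$. If $w\in M$ well-orders $V_\kappa$, then $E(w)$ induces a well-order of $N$ definable over $(N,\in,E)$. Using it to make choices, we define over this structure an increasing sequence $\la D_q:q<\omega\ra$ of elements of $N$ of size $\beth_n(\kappa)$ such that
$$V_{\kappa+n}\cup\{x\}\subseteq D_0,\qquad D_q^{<\omega}\cup{}^\kappa D_q\subseteq D_{q+1},$$
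together with surjections $g_q:V_{\kappa+n}\to D_q$. Let $F$ be the subextender of $E$ generated by $D=\bigcup_qD_q$, and $h$ the factor map. The set $\{(q,y,A):g_q(y)\in E(A)\}$ is definable and bounded, so it belongs to $M$. Hence $F\in M$, and $F$ has the required size.

To see that $F$ is full, let $f\in M$ map $\kappa$ into $\Ult(M,F)$. In $M$, write $f(\xi)=F(f_\xi)(h^{-1}(g_{q(\xi)}(y_\xi)))$. For each $q$ the sequence $\la g_q(y_\xi):\xi<\kappa\ra$ is in $D$, and $\la F(f_\xi):\xi<\kappa\ra$ is in $\Ult(M,F)$. So the restriction of $f$ to $\{\xi:q(\xi)=q\}$ is in $\Ult(M,F)$. This proves (1).

For (2), define for $a\in N$
$$\tau_0(a)=\{A:(a,A)\in E\},\qquad\tau_{k+1}(a)=\{\tau_k(\la a,b\ra):b\in N\}.$$
By induction, $\tau_k$ is definable over $(N,\in,E)$ and takes values in $V^M_{\kappa+k+2}$. Repeat the construction with $n=m+2$ and one more requirement: if $a\in D_q$ and $k<m$, then every value $\tau_k(\la a,b\ra)$ with $b\in V_{\kappa+q}$ is attained with $b\in D_{q+1}$. Let $G$ be the resulting extender. With $k$ rounds left, the second player keeps $a\in N$ and $a'\in D$ with $\tau_k(a)=\tau_k(a')$, such that the elements played so far are $E(f)(a)$ and $G(f)(h^{-1}(a'))$ for the same functions $f$. The extra requirement lets her do this, starting from $a=a'=\kappa$.
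\end{proof}

By Lemmas~\ref{games}(4) and \ref{elem}, the relation in (2) continues to hold between the images of $G$ and $E$.

\section{Club Determinacy from a mouse}

Fix a countable coherent mouse $(M,\kappa,E)$. Here is an outline of the proof. We attach to each measurable cardinal a list of extenders, its \emph{program}. We iterate $M$ so that each measurable cardinal is pushed upward until its whole program has been used cofinally often. The result is a class model $W$. A countable hull of $W$ is then carried back to $W$ by running the same programs again, and $W$ can describe this process. The only exception is that the top extender is also used, and it does not belong to $W$. Its imitations occur in the programs, and we show that they hide it from every finite game.

\subsection{Programs}

Fix a well-order $w\in M$ of $V_\kappa^M$. Working in $M$, we define $\ell(\alpha)=\la F_\beta:\beta<o(\alpha)\ra$ by recursion on $\alpha<\kappa$. If $\alpha$ is not measurable, then $\ell(\alpha)=\emptyset$. Suppose $\alpha$ is measurable. For $\beta<\beth_\omega(\alpha)$ let $\lambda_\beta$ be the least $\beth_n(\alpha)>\beta$ with $n\ge1$. Let $\la G_\beta:0<\beta<\beth_\omega(\alpha)\ra$ be the $w$-least list, possibly with repetitions, of all small full extenders on $\alpha$ such that $G_\beta\in H(\lambda_\beta^+)$.

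Let $F_0$ be the $w$-least normal measure on $\alpha$ of Mitchell order $0$. For $\beta>0$, let $F_\beta$ be the $w$-least full extender in $H(\lambda_\beta^+)$ such that
\begin{equation}\label{program}
F_\beta=FG_\beta\text{ for some extender $F$ on $\alpha$,}\qquad F_\beta(\ell\rest\alpha)(\alpha)=\la F_\gamma:\gamma<\beta\ra.
\end{equation}
The recursion stops at the first $\beta$ for which there is no such extender, or at $\beth_\omega(\alpha)$.

Finally put $\ell(\kappa)=E(\ell\rest\kappa)(\kappa)$. By coherence this belongs to $M$, and it is given by the same recursion, with $E(w)$ in place of $w$. From now on $\ell$ is a distinguished element of $M$ and of the models related to $M$ by embeddings.

\begin{lemma}\label{long}
In $M$, $o(\kappa)=\beth_\omega(\kappa)$. So for every small full extender $G$ on $\kappa$, some product $FG$ occurs in $\ell(\kappa)$.
\end{lemma}

\begin{proof}
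Suppose $\beta=o(\kappa)$ is smaller, and $\lambda_\beta=\beth_n(\kappa)$. Then $\ell(\kappa)$ is coded by some $x\subseteq V_{\kappa+n}$. Take $F$ and $h$ from Lemma~\ref{sub}(1). As $h$ fixes $\kappa$ and $x$, we have $F(\ell\rest\kappa)(\kappa)=\ell(\kappa)$. The extender $FG_\beta$ gives the same value at $\kappa$, is full, and lies in $H(\lambda_\beta^+)$. So the recursion would have continued.
\end{proof}

\subsection{The iteration}

\begin{definition}\label{rule}
The \emph{iteration of $(P,\mu)$} is the linear iteration $\la P_\xi,i_{\eta\xi}\ra$ of $P_0=P$, with direct limits at limit stages, defined as follows.
\begin{enumerate}
\item The \emph{pointer} is $\mu_\xi=\sup(\{\mu\}\cup\{\kappa_\eta+1:\eta<\xi\})$, and $\kappa_\xi$ is the least measurable cardinal of $P_\xi$ which is at least $\mu_\xi$.
\item An ordinal $\beta$ is \emph{recurrent} at a limit stage $\xi$ if $i_{\eta\xi}(\kappa_\eta,\beta_\eta)=(\kappa_\xi,\beta)$ for cofinally many $\eta<\xi$.
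\item If $\cf(\xi)>\omega$, then $\beta_\xi$ is the least $\beta$ which is not recurrent at $\xi$ or equals $o(\kappa_\xi)$. Otherwise $\beta_\xi=0$. Stage $\xi$ is \emph{fresh} if $\beta_\xi=0$.
\item If $\beta_\xi<o(\kappa_\xi)$, we apply entry number $\beta_\xi$ of the program of $\kappa_\xi$ in $P_\xi$. Otherwise $P_{\xi+1}=P_\xi$.
\end{enumerate}
The \emph{main iteration} $\la M_\xi\ra$ is the iteration of $(M,0)$ with one change: if $\kappa_\xi$ is the top critical point and $\beta_\xi=o(\kappa_\xi)$, we apply the top extender.
\end{definition}

By Lemma~\ref{iterable}(3) the main iteration runs through all the ordinals. We record three observations.
\begin{itemize}
\item From a fresh stage $\xi$ on, the iteration is that of $(P_\xi,\mu_\xi)$.
\item The program of $\kappa_\xi$ in $P_{\xi+1}$ is the restriction to $\beta_\xi$ of its program in $P_\xi$. So $\kappa_\xi$ stays measurable just if $\beta_\xi>0$.
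\item If $\xi$ is a limit and $\lambda=i_{\eta\xi}(\kappa_\eta)$ for cofinally many $\eta<\xi$, then $\lambda=\sup_{\eta<\xi}\kappa_\eta=\kappa_\xi$. Moreover $0$ is recurrent at $\xi$, since the next such $\eta$ after any given one is fresh.
\end{itemize}
The first $\omega_1$ stages of the main iteration apply a normal measure to the least measurable cardinal, whose program has length one. This cardinal becomes $\omega_1$, and stays there.

Call $(P,\mu)$ \emph{ready} if the regular cardinals of $P$ of uncountable cofinality are exactly the measurable cardinals of $P$ below $\mu$. Since $M$ is countable, $(M,0)$ is ready.

\begin{lemma}\label{ready}
In the iteration of a ready pair, and in the main iteration, $(P_\xi,\mu_\xi)$ is ready at every fresh stage $\xi$.
\end{lemma}

\begin{proof}
We show by induction that a regular cardinal $\lambda$ of $P_\xi$ has uncountable cofinality if and only if it is a measurable below $\mu_\xi$, or $\lambda=\kappa_\xi$ and $\xi$ is not fresh. The successor step follows from the second observation and Lemma~\ref{cofinal}. Let $\xi$ be a limit. If $\lambda<\mu_\xi$, its status was settled earlier. If $\lambda=i_{\eta\xi}(\kappa_\eta)$ cofinally often, then $\lambda=\kappa_\xi$ has cofinality $\cf(\xi)$, and $\xi$ is fresh just if this is $\omega$. Otherwise the preimage of $\lambda$ in $P_\eta$ is above $\kappa_\eta$ for all large $\eta$. That preimage has cofinality $\omega$, and $i_{\eta\xi}$ is continuous at it.
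\end{proof}

Now let $P$ be any of our models, let $\mu$ be above its least measurable, and let $\gamma\ge\mu$ be at most the domain of $\ell$. Inside $P$, carry out Definition~\ref{rule}, reading ``$\cf(\xi)>\omega$'' as ``$\cf(\xi)$ is a measurable cardinal below $\mu$''. Let $c[\mu,\gamma)$ be the iteration map at the first stage $\xi$ at which $P_\xi$ has no measurable cardinal in $[\mu_\xi,i_{0\xi}(\gamma))$.

\begin{lemma}\label{complete}
\begin{enumerate}
\item Such a stage exists, so $c[\mu,\gamma)$ is an internal extender. It is $\nu$-based if $\gamma\le\nu+1$.
\item If $\lambda\ge\gamma$ is inaccessible in $P$, then $c[\mu,\gamma)\rest V_{\lambda+1}$ depends only on $V_{\lambda+1}^P$ and $\ell\rest\lambda$.
\item If $(P,\mu)$ is ready, then $c[\mu,\gamma)$ is a map of the true iteration of $(P,\mu)$, and $c[\mu,\gamma')=c[\mu,\gamma)\,c[\gamma,\gamma')$ for $\gamma\le\gamma'$.
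\end{enumerate}
\end{lemma}

\begin{proof}
(1) Work in $P$. Take $\rho=\beth_\rho>\gamma$ of cofinality $\omega$, and suppose the iteration lasts $\rho^+$ steps. By induction, $|i_{0\xi}(V_\rho)|\le\rho$ for $\xi<\rho^+$. By Fodor's Lemma there is a stationary set $S\subseteq\rho^+$ of stages, of cofinality the least measurable, at which the pairs $(\kappa_\xi,\beta_\xi)$ are images of one fixed pair. If $\xi\in S$ is a limit of $S$, then $\beta_\xi$ is recurrent at $\xi$, so $\beta_\xi=o(\kappa_\xi)$. The same equation then holds at the earlier stages in $S$. So the pointer passed this cardinal earlier, a contradiction.

(2) By (1), the computation for any $\gamma'<\lambda$ takes place in $V_\lambda$. The computation for $\lambda$ is the union of these.

(3) Readiness says that the two readings of Definition~\ref{rule} agree. The final stage $\xi$ of $c[\mu,\gamma)$ is fresh, since $i_{\eta\xi}(\kappa_\eta)<i_{0\xi}(\gamma)\le\kappa_\xi$ for $\eta<\xi$. So $(P_\xi,i_{0\xi}(\gamma))$ is ready, and the iteration continues as the iteration of this pair.
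\end{proof}

Let $W=\bigcup_\xi V_{\mu_\xi}^{M_\xi}$, with its class of programs $\ell$. By the lemma there are unboundedly many stages at which $\kappa_\xi$ is the top critical point. At these stages the structures $(V^W_{\kappa_\xi},\in,\ell)$ form an elementary chain. Hence
\begin{equation}\label{W}
(V_\kappa^M,\in,\ell)\text{ embeds elementarily into }(W,\in,\ell).
\end{equation}
In particular $(W,\in,\ell)$ satisfies ZFC and has the same reals as $M$. Its measurable cardinals are the $\kappa_\xi$ with $\beta_\xi>0$.

\subsection{Hiding the top extender}

In this subsection fix $m<\omega$ and a fresh stage $\delta>\omega_1$ at which $\kappa_\delta$ is the top critical point. Write $P$ for $M_\delta$, and $\kappa$, $E$ for its top critical point and top extender. The pair $(P,\kappa)$ is ready. Let $u=c[\kappa,\kappa+1)$. This is the map which runs the program of $\kappa$ to its end. Our goal is:

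\begin{proposition}\label{hide}
If $\zeta>\delta$ is a limit of stages at which the top extender is applied, then $i_{\delta\zeta}\equiv_mu$.
\end{proposition}

A \emph{prefix} is the map of the iteration of $(P,\kappa)$ up to a fresh stage at which the current cardinal is the image of $\kappa$. The last stage at which $u$ treats the image of $\kappa$ has uncountable cofinality, and all entries of the program are recurrent there. So we have:
\begin{description}
\item[(P1)] $pu=u$ for every prefix $p$.
\item[(P2)] A product of prefixes is a prefix, and so is the direct limit $p^\omega$ of the powers of a prefix $p$.
\item[(P3)] $u$ is the direct limit of the prefixes.
\end{description}
For an extender $F$ on $\kappa$, let $\hat F$ be $F$ followed by $c[\kappa+1,F(\kappa))$ as computed in the ultrapower. Take $G$ from Lemma~\ref{sub}(2), and put $b=\hat G$. By Lemma~\ref{games}(2), $b\equiv_m\hat E$, and the same holds for the images of $b$ and $E$ in later models.

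\begin{lemma}\label{payload}
There is an internal extender $r$ such that $rub$ is $\equiv_m$ to a prefix.
\end{lemma}

\begin{proof}
Let $\bar u$ be $c[\kappa,\kappa+1)$ as computed in $\Ult(P,G)$. By the remark after Lemma~\ref{commute}, it is an internal extender of $P$. By coherence, the same definition in $\Ult(P,E)$ yields $u$. For $A\subseteq V_\kappa$ we have $A=E(A)\cap V_\kappa=G(A)\cap V_\kappa$. So a winning strategy for $(G,\kappa)\equiv_m(E,\kappa)$ also wins the game of Lemma~\ref{games}(4) for $\bar u$ and $u$. Thus $\bar u\equiv_mu$.

By Lemma~\ref{long} some $FG$ is an entry of the program of $\kappa$. Its image is applied at some stage of $u$. If $r_0$ is the map up to that stage, then $r_0\widehat{FG}$ is a prefix. We claim that it equals $r_0\hat F\bar ub$. The lemma then follows with $r=r_0\hat F$.

Work in $Q=\Ult(P,r_0)$, keeping the same letters for images. Let $Q_1=\Ult(Q,F)$, $\kappa_1=F(\kappa)$ and $Q_2=\Ult(Q_1,F(G))$, and let $\kappa_2$ be the image of $\kappa_1$ in $Q_2$. The pair $(Q_2,\kappa+1)$ is ready, so in $Q_2$
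$$c[\kappa+1,\kappa_2)=c[\kappa+1,\kappa_1)\;c[\kappa_1,\kappa_1+1)\;c[\kappa_1+1,\kappa_2).$$
The first factor is the same extender in $Q_1$, by Lemma~\ref{complete}(2). The second is $F(\bar u)$. Both are $\kappa_1$-based. By Lemma~\ref{commute} we may apply them to $Q_1$ first, and apply the image of $F(G)$ afterwards. Now $F$ and the first factor make up $\hat F$, the second factor is the image of $\bar u$, and the image of $G$ and the third factor make up the image of $b$.
\end{proof}

\begin{lemma}\label{absorb}
$ubu\equiv_mu$, and $ub$ is $\equiv_m$ to a prefix.
\end{lemma}

\begin{proof}
By Lemma~\ref{payload} and (P1), $rubu\equiv_mu$. We prove by induction on $k\le m$ that
$$ru\equiv_ku\quad\text{and}\quad ubu\equiv_ku.$$
This suffices, because it gives $ub\equiv_mrub$. The case $k=0$ is trivial. Assume the case $k<m$. It is enough to show $ubu\equiv_{k+1}u$, as then $ru\equiv_{k+1}rubu\equiv_{k+1}u$.

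Let $a\in\Ult(P,ubu)$. This is an inner model of $\Ult(P,u)$, so $a=p(u)(a_0)$ for some prefix $p$ and some $a_0\in\Ult(P,p)$. As $p(u)\equiv_kp(ru)$, Lemma~\ref{games}(1) gives $a'$ with $(u,a)\equiv_k(pru,a')$. Apply Lemma~\ref{games}(2) to the images of $bu$. We get $(ubu,a)\equiv_k(prubu,a')$. Since $prubu\equiv_{k+1}pu=u$, there is $a''$ with $(ubu,a)\equiv_k(u,a'')$.

Conversely let $a=p(u)(a_0)\in\Ult(P,u)$. As $p(u)\equiv_kp(ubu)$ and $pubu=ubu$, Lemma~\ref{games}(1) gives
\begin{equation}\label{back}
(u,a)\equiv_k(ubu,p(ubu)(a_0)).\qedhere
\end{equation}
\end{proof}

\begin{lemma}\label{chain}
Let $\la Q_\eta,j_{\eta\eta'}:\eta\le\eta'\le\lambda\ra$ be a continuous directed system with $Q_0=P$ and $\lambda$ a limit. Let $I\subseteq\lambda$ be cofinal, contain $0$, and be closed under successor. Suppose that for all $\eta<\eta'$ in $I$:
\begin{enumerate}
\item $j_{\eta,\eta+1}\equiv_mj_{0\eta}(ub)$.
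\item $j_{\eta\eta'}\equiv_mj_{0\eta}(p)$ for some prefix $p$.
\end{enumerate}
Then $j_{\eta\lambda}\equiv_mj_{0\eta}(u)$ for all $\eta\in I$.
\end{lemma}

\begin{proof}
We prove the conclusion with $k$ in place of $m$, by induction on $k\le m$. The facts established above hold for the images in each $Q_\eta$, so we write out the step from $k$ to $k+1$ only for $j_{0\lambda}$.

An element of $Q_\lambda$ has the form $j_{\eta\lambda}(a)$ with $0<\eta\in I$. Choose a prefix $p$ and $a'$ with $(j_{0\eta},a)\equiv_k(p,a')$. By the induction hypothesis and Lemma~\ref{games}(3), $(j_{0\lambda},j_{\eta\lambda}(a))\equiv_k(pu,p(u)(a'))$, and $pu=u$.

Conversely let $a=p(u)(a_0)\in\Ult(P,u)$. The element $p(ubu)(a_0)$ in (\ref{back}) equals $(ub)(u)(a_1)$, where $a_1=p(ub)(a_0)\in\Ult(P,ub)$. Choose $a'\in Q_1$ with $(ub,a_1)\equiv_k(j_{01},a')$. By Lemma~\ref{games}(3), $j_{1\lambda}(a')$ is an answer to $a$.
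\end{proof}

\begin{proof}[Proof of Proposition~\ref{hide}]
Let $e\equiv_mub$ be a prefix. Lemma~\ref{chain}, applied to the powers of $e$, gives $e^\omega\equiv_mu$. So $u$ is also $\equiv_m$ to a prefix. By (P2), so is every finite product of copies of $u$ and $ub$.

Let $\xi_0=\delta$. Let $\xi_{\eta+1}$ be the first stage at which the current cardinal is the top critical point, after the top extender has been applied at or after $\xi_\eta$. Take suprema at limits. Then $\zeta=\xi_\lambda$ for a limit $\lambda$. Let $j_{\eta\eta'}=i_{\xi_\eta\xi_{\eta'}}$, and let $I$ be the set of $\eta$ such that $\xi_\eta$ is fresh. It contains all successors.

For $\eta\in I$, the main iteration from $\xi_\eta$ follows the image of $u$ and then that of $\hat E$. So $j_{\eta,\eta+1}\equiv_mj_{0\eta}(ub)$. It follows that for limit $\eta$ all entries of the top program are recurrent at $\xi_\eta$. So if $\eta\notin I$, the top extender is applied at once, and $j_{\eta,\eta+1}\equiv_mj_{0\eta}(b)$.

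We now show by induction on limit $\lambda'\le\lambda$ that $j_{\eta\lambda'}\equiv_mj_{0\eta}(u)$ for all $\eta\in I\cap\lambda'$. For $\eta<\eta'$ in $I\cap\lambda'$, split $j_{\eta\eta'}$ at the last limit ordinal in $(\eta,\eta']$, if there is one. By the induction hypothesis and the previous paragraph, $j_{\eta\eta'}$ is $\equiv_m$ to the image of $(ub)^n$ or of $u(ub)^n$ for some $n$. So Lemma~\ref{chain} applies.
\end{proof}

\subsection{Countable hulls}

For a measurable cardinal $\gamma$ of $W$, define in $W$
$$c_\gamma=d^{\omega^\omega}\,c[\omega_1+1,\gamma+1).$$
Here $\omega_1=\omega_1^V$ is the least measurable of $W$, and $d$ is the measure in its program. Fix $\theta$ with $\gamma=\kappa_\theta$, and let $Z=M_{\theta+1}$. By Lemma~\ref{complete}(2), $Z$ computes the same extender $c_\gamma$. Let $X\prec H(\chi)$ be countable and contain the main iteration up to $Z$. For $\xi\in X$ with $\xi\le\theta+1$, let $\sigma_\xi:\bar M_\xi\to M_\xi$ invert the collapse of $X\cap M_\xi$. Write $\pi:\bar Z\to Z$ for $\sigma_{\theta+1}$.

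\begin{proposition}\label{hull}
$\pi\equiv_m\pi^{-1}(c_\gamma)$ for every $m$.
\end{proposition}

We first look at a limit ordinal $\zeta\in X$ with $\zeta\le\theta$. Put $\delta=\sup(X\cap\zeta)$. This is a fresh stage. Taking direct limits over $X\cap\zeta$, we get $\sigma':\bar M_\zeta\to M_\delta$ with $\sigma_\zeta=i_{\delta\zeta}\circ\sigma'$. Let $(\kappa^\eta,\beta^\eta)$ be the preimage of $(\kappa_\zeta,\beta_\zeta)$ in $M_\eta$. It exists from some $\eta\in X\cap\zeta$ on, and then $\kappa_\eta\le\kappa^\eta$. In particular $i_{\delta\zeta}$ is $\kappa^\delta$-based.

\begin{lemma}\label{cases}
One of the following holds.
\begin{enumerate}
\item[(i)] $(\kappa_\eta,\beta_\eta)$ is lexicographically below $(\kappa^\eta,\beta^\eta)$ for all $\eta\in[\delta,\zeta)$.
\item[(ii)] $\delta<\zeta$, $\kappa_\delta$ is the top critical point, and the top extender is applied at $\zeta$ and cofinally often below $\zeta$.
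\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\delta<\zeta$, so that $\cf(\zeta)>\omega$. If the inequality in (i) holds for all large $\eta<\zeta$, then it holds from a point of $X$ on. Otherwise, for cofinally many $\eta$ we have $\kappa_\eta=\kappa^\eta$, and $\beta^\eta$ is equal to $\beta_\eta$ or recurrent at $\eta$. Then $\beta_\zeta$ is recurrent at $\zeta$, so $\beta_\zeta=o(\kappa_\zeta)$. The pointer did not pass this cardinal at the earlier stages, so the top extender was applied there. By elementarity such stages are also cofinal in $\delta$.
\end{proof}

\begin{lemma}\label{generate}
For $\xi\in X$ with $\xi\le\theta$, both $\sigma_\xi$ and $\sigma_{\xi+1}$ are generated by the ordinals below $\kappa_\xi$. For $\zeta$ as above, $\sigma'$ is generated by the ordinals below $\mu_\delta$.
\end{lemma}

\begin{proof}
Use induction. The map $\sigma_0$ is the identity. The map $\sigma_{\xi+1}$ is the copy of $\sigma_\xi$, so Lemma~\ref{commute} applies. At a limit $\zeta$, the statement about $\sigma'$ follows because $i_{\eta\delta}$ fixes the ordinals below $\kappa_\eta$. The statement about $\sigma_\zeta$ then follows because $i_{\delta\zeta}$ is $\kappa^\delta$-based.
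\end{proof}

For $\eta\in X$ with $\eta\le\theta$, let $Z_\eta$ be the collapse of
$$H_\eta=\{f(a):f\in X\cap Z,\ a\in[\kappa_\eta]^{<\omega}\}\prec Z.$$
Let $\pi_{\eta\zeta}:Z_\eta\to Z_\zeta$ be the factor maps, and put $\nu_\eta=\kappa_\eta+1$. The models $Z$ and $M_{\eta+1}$ have the same $V_{\kappa_{\eta+1}+1}$. By Lemma~\ref{generate}, therefore, $Z_\theta=Z$, and for $\eta<\theta$ we have $H_\eta=H_{\eta+1}\supseteq V^Z_{\kappa_{\eta+1}}$. Each pair $(Z_\eta,\nu_\eta)$ is ready: below $\nu_\eta$ this follows from Lemma~\ref{ready}, and above $\nu_\eta$ the countable set $X$ is cofinal in every regular cardinal of $H_\eta$.

For limit $\zeta$, let $Z_\zeta^-$ be the direct limit of the $Z_\eta$ with $\eta\in X\cap\zeta$, and let $\pi^-_\zeta:Z^-_\zeta\to Z_\zeta$ be the factor map.

\begin{lemma}\label{gap}
If $\zeta>\omega_1$, then $\pi_\zeta^-\equiv_mc[\mu_\delta,\kappa^\delta+1)$ for every $m$, the right side being computed in $Z_\zeta^-$. If $\zeta=\omega_1$, then $Z_\zeta^-=\bar Z$, and $\pi_\zeta^-$ is the map of the $\omega_1$-th iterated ultrapower by $\pi^{-1}(d)$.
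\end{lemma}

\begin{proof}
Let $F$ be the preimage in $M_\delta$ of the extender applied at $\zeta$, or the identity if none is applied. For $\xi\in[\delta,\zeta]$ let $M^*_\xi=\Ult(M_\xi,i_{\delta\xi}(F))$, and let $i^*:M^*_\delta\to M_{\zeta+1}$ be the copy of $i_{\delta\zeta}$.

By Lemmas~\ref{commute} and \ref{generate}, the copy of $\sigma'$ is generated by the ordinals below $\mu_\delta$, and $i^*$ fixes these. So the range of $i^*$ is the hull of $X\cap M_{\zeta+1}$ and $\mu_\delta$. The models $M_{\zeta+1}$ and $Z$ agree beyond the next inaccessible above $\kappa_\zeta$, and hence so do their hulls. Thus $Z_\zeta^-$ and $M^*_\delta$ agree beyond the next inaccessible above $\kappa^\delta$, and there $\pi_\zeta^-$ agrees with $i^*$. Both maps are $\kappa^\delta$-based. By Lemmas~\ref{games}(4) and \ref{complete}(2), it suffices to prove the lemma for $i^*$ and $M^*_\delta$.

Suppose (i) holds. The models $M_\xi^*$ and $M_\xi$ have the same $V_{\kappa^\xi+1}$ and the same programs below $\kappa^\xi$. The program of $\kappa^\xi$ in $M_\xi^*$ is the one in $M_\xi$, cut off at $\beta^\xi$. So the extender used at $\xi<\zeta$ belongs to $M^*_\xi$, and by Lemma~\ref{commute} it takes $M_\xi^*$ to $M_{\xi+1}^*$. Hence $\la M^*_\xi\ra$ is the iteration of $(M_\delta^*,\mu_\delta)$. At $\zeta$, either $\kappa_\zeta$ is not measurable in $M^*_\zeta$, or its whole program is recurrent. The pair $(M^*_\delta,\mu_\delta)$ is ready, by Lemmas~\ref{ready} and \ref{cofinal}. If $\zeta>\omega_1$, we conclude that $i^*=c[\mu_\delta,\kappa^\delta+1)$. If $\zeta=\omega_1$, the iteration consists of $\omega_1$ applications of the measure, and $\mu_\delta\subseteq X$.

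Suppose (ii) holds. Then $\mu_\delta=\kappa^\delta$, and $M_\delta$ is a rank initial segment of $M^*_\delta$. Apply Proposition~\ref{hide}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{hull}]
Let an ordinal in $X$ also denote its preimages in the models $Z_\eta$. We show by induction on $\zeta\in X\cap[\omega_1,\theta]$ that
\begin{equation}\label{product}
\pi_{\eta\zeta}\equiv_mc[\nu_\eta,\nu_\zeta)^{Z_\eta}\quad\text{for all $m$ and all $\eta\in X\cap[\omega_1,\zeta]$.}
\end{equation}
The proposition follows from the case $\eta=\omega_1$, $\zeta=\theta$, by Lemmas~\ref{gap}, \ref{seed} and \ref{games}(3).

By Lemmas~\ref{games}(3) and \ref{complete}(3), it is enough at each step to treat one $\eta<\zeta$. If $\zeta=\eta+1$, both maps in (\ref{product}) are the identity. Let $\zeta>\omega_1$ be a limit. Below, $\eta<\eta'$ range over $X\cap[\omega_1,\zeta)$. Let $\gamma_\eta$ be the supremum of the preimages in $Z_\eta$ of the ordinals $\nu_{\eta'}$.

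If $\mu_\zeta$ is regular in $Z$, then $\gamma_\eta$ is the preimage of $\mu_\zeta$. If it is singular, we consider only $\eta$ with $\cf^Z(\mu_\zeta)\le\kappa_\eta$. A cofinal map in $X$ then shows that $\gamma_\eta$ has cofinality at most $\kappa_\eta$ in $Z_\eta$. In both cases the maps $\pi_{\eta\eta'}$ and $c[\nu_\eta,\nu_{\eta'})$ are continuous at $\gamma_\eta$. Therefore $\pi_{\eta\eta'}(\gamma_\eta)=\gamma_{\eta'}$, the limit map $\rho_\eta:Z_\eta\to Z_\zeta^-$ sends $\gamma_\eta$ to $\mu_\delta$, and $c[\nu_\eta,\gamma_\eta)$ is the direct limit of the maps $c[\nu_\eta,\nu_{\eta'})$.

We claim that $\rho_\eta\equiv_kc[\nu_\eta,\gamma_\eta)$ for all these $\eta$, by induction on $k$. Given $\eta'$, let $x=c[\nu_\eta,\nu_{\eta'})$ and $y=c[\nu_{\eta'},\gamma_\eta)$ in $Z_\eta$, so that $c[\nu_\eta,\gamma_\eta)=xy$. We have $\pi_{\eta\eta'}\equiv_{k+1}x$ by (\ref{product}), and $\rho_{\eta'}\equiv_k\pi_{\eta\eta'}(y)$ by the induction hypothesis on $k$. A first move on either side comes from $Z_{\eta'}$ or from $\Ult(Z_\eta,x)$, for some $\eta'$. Answer it there, and apply Lemma~\ref{games}(3). This proves the claim for $k+1$.

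Finally $\pi_{\eta\zeta}=\pi^-_\zeta\circ\rho_\eta$. By Lemma~\ref{gap} this is $\equiv_m$ to the product $c[\nu_\eta,\gamma_\eta)\,c[\gamma_\eta,\nu_\zeta)$, which is $c[\nu_\eta,\nu_\zeta)$.
\end{proof}

\subsection{Eliminating the quantifier}

\begin{theorem}\label{upper}
If there is an $\omega$-strong mouse, then Club Determinacy holds. Moreover, $\CAA$ is an inner model of $W$, defined in $(W,\in,\ell)$ by a formula which depends neither on the mouse nor on $V$.
\end{theorem}

\begin{proof}
Let $\mathcal B\in W$ be a structure in a finite vocabulary, with domain $B$. Let $\gamma$ be the least measurable of $W$ with $\mathcal B\in V_\gamma$, and put $c=c_\gamma$. Let $\vec a$ be elements of $B$, let $\vec t$ be countable subsets of $B$ in $V$, and let $\psi$ be first order. We claim that for club many countable $s\subseteq B$,
\begin{equation}\label{elim}
(\mathcal B,s,\vec t\,)\models\psi(\vec a)\iff(c(\mathcal B),c[B],c[\vec t\,])\models\psi(c(\vec a)).
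\end{equation}
Take $X$ as in the previous subsection with $\mathcal B,\vec a,\vec t\in X$, and let $s=X\cap B$. Use bars for images under the collapse of $X$. The structure on the left is $(\pi(\bar{\mathcal B}),\pi[\bar B],\pi[\bar t\,])$. The relation $\equiv_0$ respects all equations $x=\pi(p)$. So by Proposition~\ref{hull} this structure, with $\vec a$, is elementarily equivalent to $(\bar c(\bar{\mathcal B}),\bar c[\bar B],\bar c[\bar t\,])$, with $\bar c(\bar a)$. The latter is the collapse of the structure on the right. This proves (\ref{elim}).

The right side of (\ref{elim}) does not mention $s$. It is a first order statement about $\vec a$ and $\vec t$ in a larger structure belonging to $W$, namely the one made of $\mathcal B$, $c(\mathcal B)$ and $c\rest B$.

Now fix a structure $\mathcal A\in W$. By recursion on $\varphi\in\LA$ we find a structure $\mathcal B\in W$ containing $\mathcal A$, and a first order $\psi$, such that for all elements $\vec a$ and countable subsets $\vec t$ of $\mathcal A$,
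$$\mathcal A\models\varphi(\vec t,\vec a)\iff(\mathcal B,\vec t\,)\models\psi(\vec a).$$
The step for $\aaq$ is (\ref{elim}), which also shows that $\mathcal A$ is club determined. The recursion is definable in $(W,\in,\ell)$. So $W$ computes the $\LA$-theories, with parameters, of its structures uniformly. It can therefore carry out the construction of $\CAA$, and every level is club determined.
\end{proof}

\section{A mouse from Club Determinacy}

In this section we assume Club Determinacy and write $C$ for $\CAA$. If $C$ has an inner model with a $(\lambda+\omega)$-strong cardinal $\lambda$, then there is a mouse by Lemma~\ref{iterable}(1). So we assume that it has none. We apply inside $C$ the following part of core model theory, due to Jensen. See \cite[Chapter 8]{Ze} and \cite[\S8]{Sch}.

\begin{theorem}\label{K}
Suppose $0^\P$ does not exist. Then the core model $K$ exists and satisfies GCH. Every elementary embedding of $K$ into a transitive class is the map along the main branch of a normal iteration of $K$.
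\end{theorem}

Let $K$ be the core model of $C$. Under our assumption no extender of $K$ or of its iterates has generators reaching an inaccessible above its critical point. So the main branch is a linear iteration by extenders belonging to the successive models, with increasing critical points. Thus in $C$, every nontrivial embedding $j$ of $K$ satisfies:
\begin{description}
\item[(K1)] $j$ is continuous at every successor cardinal of $K$.
\item[(K2)] If $j$ has critical point $\alpha$, then $j=h\circ G$, where $G\in K$ is an extender on $\alpha$ and $h$ is the identity on $V_{\alpha+\omega}$.
\end{description}

\begin{lemma}\label{trace}
Let $A\in C$ be transitive, and let $X\prec H(\chi)$ be countable with $A,\mathcal P(A)^C\in X$. Every subset of $X\cap A$ which is first order definable in $(A,\in,X\cap A)$, with parameters from $A$, is of the form $B\cap X$ with $B\in X\cap C$.
\end{lemma}

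\begin{proof}
Fix $\varphi(x,y)$. For countable $s\subseteq A\cup\mathcal P(A)^C$ and $a\in A$, let
$$D(s,a)=\{x\in s\cap A:(A,\in,s\cap A)\models\varphi(x,a)\}.$$
It suffices to show that for club many $s$, every $D(s,a)$ has the form $B\cap s\cap A$ with $B\in s\cap\mathcal P(A)^C$. Suppose not. By Club Determinacy this fails for club many $s$. Let $a(s)$ be the least counterexample in a well-order of $A$ belonging to $C$. The set $B=\{x\in A:\aaq s\,(x\in D(s,a(s)))\}$ is $\LA$-definable over a level of $C$, so $B\in C$. By Club Determinacy and a diagonal intersection, club many $s$ satisfy $B\in s$ and $D(s,a(s))=B\cap s\cap A$. This is a contradiction.
\end{proof}

\begin{lemma}\label{cover}
Every successor cardinal of $K$ has cofinality $\omega$. If $\alpha$ is inaccessible in $K$, then $V^K_{\alpha+\omega}$ is the union of the ranges of countably many functions with domain $\alpha$, each belonging to $V^K_{\alpha+\omega}$.
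\end{lemma}

\begin{proof}
If $\cf(\lambda)>\omega$, then $\{B\in\mathcal P(\lambda)^C:\aaq s\,(\sup(s\cap\lambda)\in B)\}$ is a countably complete ultrafilter in $C$ which contains all final segments of $\lambda$. Its embedding is discontinuous at $\lambda$. By (K1), $\lambda$ is not a successor cardinal of $K$. The second statement follows from the first by GCH and induction on $n$ for $V^K_{\alpha+n}$.
\end{proof}

\begin{proposition}\label{derive}
Let $\kappa=(\rho^{\aleph_0})^+$, where $\rho$ is an infinite cardinal. Then $\kappa$ is inaccessible in $K$, and for unboundedly many $\alpha<\kappa$ there is $E$ such that $(V_\kappa^K,\alpha,E)$ is a mouse.
\end{proposition}

\begin{proof}
Inaccessibility follows from Lemma~\ref{cover} and GCH. Let $A=V_\theta^C$, with $\theta>\kappa$, be a sufficiently elementary substructure of $C$. Put $K^*=V^K_{\kappa+\omega}$, and fix functions $g_n$ for it as in Lemma~\ref{cover}. Let $\la Y_\alpha:\alpha<\kappa\ra$ be a continuous chain of elementary substructures of $H(\chi)$ of size less than $\kappa$, containing $A$, $\mathcal P(A)^C$, $K^*$ and $\la g_n\ra$. Below, $\alpha$ and $\beta$ range over a club on which $Y_\alpha\cap V_\kappa^K=V_\alpha^K$.

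Let $\pi_\alpha:C_\alpha\to A$ invert the collapse of $Y_\alpha\cap A$, and let $\pi_{\beta\alpha}=\pi_\alpha^{-1}\circ\pi_\beta$. Put
$$K_\alpha=\pi_\alpha^{-1}(K^*),\qquad N_\alpha=V^K_{\alpha+\omega},\qquad\mathcal A_\alpha=(A,\in,Y_\alpha\cap K^*).$$
Definability will always allow parameters.

\medskip\noindent
\emph{Claim 1.} If $D\subseteq K_\alpha$ and $\pi_\alpha[D]$ is definable in $\mathcal A_\alpha$, then $D\in C_\alpha$.

\smallskip
For club many countable $X\prec Y_\alpha$ we have
$$Y_\alpha\cap K^*=\{g(\xi):g\in X\cap K^*,\ \xi<\alpha\}.$$
For such $X$ the set $\pi_\alpha[D]\cap X$ is definable in $(A,\in,X\cap A)$. By Lemma~\ref{trace} it equals $B_X\cap X$ for some $B_X\in X\cap C$, and we may take $B_X\subseteq K^*$. By Fodor's Lemma one $B$ works for stationarily many $X$. Then $\pi_\alpha[D]=B\cap Y_\alpha$, so $D=\pi_\alpha^{-1}(B)$.

\medskip\noindent
\emph{Claim 2.} For each $n$, $V^K_{\alpha+n}\subseteq K_\alpha$, and $\pi_\alpha\rest V^K_{\alpha+n}$ is definable in $\mathcal A_\alpha$.

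\smallskip
This is clear for $n=0$. Assume it for $n$, and let $x\in V^K_{\alpha+n+1}$. By Claim 1, $C_\alpha$ contains the set
$$\{(a,B)\in K_\alpha:a\in(V^K_{\alpha+n})^{<\omega},\ B\subseteq V_\alpha,\ \la a,\alpha,x\ra\in\pi_\alpha(B)\}.$$
So $C_\alpha$ can form the ultrapower of its core model by the corresponding extender on $\alpha$. This ultrapower embeds into $K\cap A$, by a map whose range includes $V^K_{\alpha+n}\cup\{x\}$. Hence it is well-founded and contains $x$. By (K2), applied in $C_\alpha$, we get $x\in K_\alpha$. Finally, $\pi_\alpha(x)$ is the unique $y\in Y_\alpha\cap K^*$ with $y\cap Y_\alpha=\pi_\alpha[x]$. This proves Claim 2.

\medskip
In particular $\alpha$ is inaccessible in $K$. Let
$$E_\alpha=\{(a,B)\in N_\alpha\times V^K_{\alpha+1}:a\in\pi_\alpha(B)\}.$$
Let $S_{\varphi,n}(\alpha)$ be the set of tuples from $V^K_{\alpha+n}$ which satisfy $\varphi$ in $(N_\alpha,\in,E_\alpha)$. By Claims 1 and 2, each $S_{\varphi,n}(\alpha)$ belongs to $C_\alpha$. If $\cf(\alpha)=\omega_1$, the countably many sets $\pi_\alpha(S_{\varphi,n}(\alpha))$ lie in one earlier $Y_\beta$, and $|Y_\beta|^{\aleph_0}<\kappa$. So there is a stationary set $T$ of ordinals of cofinality $\omega_1$ on which all these sets are constant. For $\beta<\alpha$ in $T$, the map $\pi_{\beta\alpha}$ then restricts to an elementary embedding
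$$(N_\beta,\in,E_\beta)\to(N_\alpha,\in,E_\alpha).$$
Fix $\alpha\in T$ which is a limit of $T$. Every countable subset of $N_\alpha$ lies in the range of one of these embeddings. If $(a,B)\in E_\alpha$ is in that range, then $\pi_{\beta\alpha}^{-1}(a)\in B$. So $E_\alpha$ is countably complete.

\medskip\noindent
\emph{Claim 3.} Each $S=S_{\varphi,n}(\alpha)$ belongs to $C$.

\smallskip
Let $X\prec H(\chi)$ be countable and contain $S$, $N_\alpha$, $A$, $\mathcal P(A)^C$ and functions for $N_\alpha$ as in Lemma~\ref{cover}. Choose $\beta\in T\cap\alpha$ such that $R=\pi_{\beta\alpha}[N_\beta]$ includes $X\cap N_\alpha$. Then
$$R=\{g(\xi):g\in X\cap N_\alpha,\ \xi<\beta\},$$
so $R$ is definable in $(A,\in,X\cap A)$. From $R$ we can define $E_\beta$, which is the set of pairs $(a,B\cap V_\beta)$ with $a\in N_\beta$ and $a\in B\in R\cap V_{\alpha+1}$. As in Claim 2, we can also define each $\pi_{\beta\alpha}\rest V^K_{\beta+q}$. Hence $S\cap X=\pi_{\beta\alpha}[S_{\varphi,n}(\beta)]\cap X$ is definable. By Lemma~\ref{trace}, $S\cap X=B\cap X$ for some $B\in X\cap C$. Since $S,B\in X$, we have $S=B$.

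\medskip\noindent
\emph{Claim 4.} Each $S_{\varphi,n}(\alpha)$ belongs to $K$.

\smallskip
We may assume $n\ge1$. The structure $(N_\alpha,\in,E_\alpha)$ has a definable well-order, as in Lemma~\ref{sub}. Take $m$ large. Close $V^K_{\alpha+n}$ under finitely many definable Skolem functions so as to obtain a $\Sigma_m$-elementary substructure, and let $(N',\in,E')$ be its collapse. The diagram of this hull is coded by a bounded definable subset of $N_\alpha$. By Claim 3, $(N',\in,E')\in C$.

For large $m$, $E'$ is an extender on $\alpha$ over $K$, and $N'$ is the $V_{\alpha+\omega}$ of its ultrapower. The ultrapower is well-founded, since it embeds into $\Ult(K,E_\alpha)$. By (K2), both $N'$ and $E'$ belong to $K$. The set $S_{\varphi,n}(\alpha)$ is definable from them. This proves Claim 4.

\medskip
The $V_{E_\alpha(\alpha)}$ of $\Ult(V_\kappa^K,E_\alpha)$ is the collapse of an elementary substructure of $V_\kappa^K$ which includes $N_\alpha$. So its $V_{\alpha+\omega}$ is $N_\alpha$. By Claim 4, $(V^K_\kappa,\alpha,E_\alpha)$ is a premouse. By countable completeness it is a mouse.
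\end{proof}

In both cases considered in this section we have found a mouse. Hence:

\begin{theorem}\label{lower}
If Club Determinacy holds, then there is an $\omega$-strong mouse.
\end{theorem}

\section{Applications}

We give three kinds of applications. They concern the hypothesis in the results of \cite{KMV}, the absoluteness of $\CAA$, and its large cardinals.

\subsection{The hypothesis}

\begin{corollary}
Suppose some inner model has a $(\kappa+\omega)$-strong cardinal $\kappa$. Then Club Determinacy holds, every uncountable regular cardinal of $V$ is measurable in $\CAA$, and $\CAA$ satisfies CH and $\Diamond$.
\end{corollary}

\begin{proof}
Lemma~\ref{iterable}(1) and Theorem~\ref{upper} give Club Determinacy. The other statements are derived from it in \cite[\S5]{KMV}.
\end{proof}

\subsection{Absoluteness}

\begin{theorem}
Assume Club Determinacy. Let $V'\supseteq V$ be a model of ZFC with the same ordinals, for example a forcing extension. Then Club Determinacy holds in $V'$. The models $\CAA^V$ and $\CAA^{V'}$ have the same reals, and satisfy the same sentences with these reals as parameters.
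\end{theorem}

\begin{proof}
By Theorem~\ref{lower} and Lemma~\ref{iterable}(2), there is a countable coherent mouse $M$ in $V$. It remains a mouse in $V'$. Carry out the construction of Section 4 in both universes, from the same $M$ and $w$. By (\ref{W}), the two resulting models have the reals of $M$, and have the same theory with these reals as parameters. By Theorem~\ref{upper}, one formula defines $\CAA$ in both.
\end{proof}

\subsection{Large cardinals}

\begin{theorem}\label{large}
Assume Club Determinacy.
\begin{enumerate}
\item No inner model of $\CAA$ has a $(\kappa+\omega)$-strong cardinal $\kappa$, and Club Determinacy fails inside $\CAA$.
\item The core model of $\CAA$ has a proper class of cardinals $\kappa$ which are $(\kappa+n)$-strong for every $n<\omega$.
\item A real is in $\CAA$ if and only if it belongs to every $\omega$-strong mouse.
\end{enumerate}
\end{theorem}

\begin{proof}
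By Lemma~\ref{iterable}(2), (\ref{W}) and Theorem~\ref{upper}, the reals of $\CAA$ belong to every mouse. Let $M$ be a countable mouse of least ordinal height. If $\CAA$ had a mouse, it would have one coded by a real. That real would be in $M$, so the mouse would be shorter than $M$. Thus $\CAA$ has no mouse, and (1) follows from Lemma~\ref{iterable}(1) and Theorem~\ref{lower}.

By (1), Proposition~\ref{derive} applies. If $(V_\kappa^K,\alpha,E)$ is one of its mice, then the restriction of $E$ to generators in $V_{\alpha+n}^K$ belongs to $K$, and witnesses there that $\alpha$ is $(\alpha+n)$-strong. This gives (2). The reals of such a mouse belong to $\CAA$, which completes the proof of (3).
\end{proof}

\begin{corollary}
In consistency strength, Club Determinacy is strictly above a proper class of cardinals $\kappa$ which are $(\kappa+n)$-strong for all $n<\omega$, and strictly below one $(\kappa+\omega)$-strong cardinal.
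\end{corollary}

\begin{proof}
Under Club Determinacy, the sets $V_\kappa^K$ of Proposition~\ref{derive} are models of the first theory. If $\kappa$ is $(\kappa+\omega)$-strong, then $V_\kappa$ contains a countable mouse, and so satisfies Club Determinacy.
\end{proof}

\section{Open problems}

Our methods leave the following questions open. In each of them, assume Club Determinacy.
\begin{enumerate}
\item Is $\CAA$ equal to its own core model?
\item Is every regular cardinal $\kappa\ge\omega_2$ of $V$ $(\kappa+n)$-strong in $\CAA$ for all $n$? Theorem~\ref{large} finds such cardinals only in the core model of $\CAA$.
\item Does the model $C_o(\mathtt{aa})$ of \cite{KMV}, which is built without the truth predicate, coincide with $\CAA$?
\end{enumerate}

\end{document}
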